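# A Short Proof of the Taylor-Type Expansion of the Best Channel Coding Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Meng showed that the best coding rate $R_n(\epsilon)$ of a memoryless channel with finite input and arbitrary output has a Taylor-type expansion with leading terms $\max_t[I(t)-\delta_{t,n}(\epsilon)]$. Their remainder bound is uniform down to exponentially small error probabilities $\epsilon$. This paper gives a short proof, with a smaller remainder. One exponential tilt and the Berry–Esseen theorem confine the $\epsilon$-quantile of the information density to a window of constant width. The left end of the window gives achievability under jar decoding, and the right end gives the converse. The same argument yields the normal approximation that accompanies the expansion when $\epsilon>1/3$. The constant in that approximation was originally asserted to stay bounded as $\epsilon\to1$. We show that this assertion is false and prove a corrected bound for all $1/2\le\epsilon<1$.

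## I. Introduction

In [1], Yang and Meng described the best rate $R_n(\epsilon)$ at block length $n$ and average error probability $\epsilon$ by two terms and an explicit remainder. For a discrete input memoryless channel (DIMC) with input alphabet $\mathcal X$, their Theorem 4 states that

$$
\big|R_n(\epsilon)-[I(t^*)-\delta_{t^*,n}(\epsilon)]\big|\le r(t^*,\delta_{t^*,n}(\epsilon))+\frac{(|\mathcal X|+1.5)\ln(n+1)+d_1}{n}\tag{1.1}
$$

when $\epsilon$ lies between an exponentially small quantity and $1/3$, and that

$$
\Big|R_n(\epsilon)-\max_t\Big[I(t)-\frac{\sigma(t,0)}{\sqrt n}Q^{-1}(\epsilon)\Big]\Big|\le\frac{(|\mathcal X|+1)\ln(n+1)+d_2}{n}\tag{1.2}
$$

when $1/3<\epsilon<\epsilon_n^u$, for a certain $\epsilon_n^u\ge1-8/n$. Here $Q$ is the standard Gaussian tail function, and the other quantities are defined in Section III. Their Theorem 2 treats a binary input memoryless symmetric channel (BIMSC) under weaker hypotheses. In that theorem $t$ is uniform, both logarithmic terms become $\ln n$, and $\epsilon$ ranges up to $1$.

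The difficulty in (1.1) is its uniformity in $\epsilon$. The proof in [1] starts from the tail bounds of [2], a previously established achievability theorem (see [3] for a version), and a converse based on expurgation. It then moves $\delta$ by $O(1/n)$ in each direction. Each move changes the tilting parameter, so the exponent, the variance and the Gaussian prefactor must all be estimated again. This raises the question of whether the tilt needs to move at all.

In this paper we keep it fixed. The equation defining $\delta_{t,n}(\epsilon)$ says that $\epsilon$ is, up to a known factor, the Gaussian expectation of $e^{-\lambda u}\mathbf 1\{u\ge0\}$. We alter this function on an interval of constant length, chosen so that the Gaussian mass of the interval exceeds the Berry–Esseen error. The surplus pays for the remaining term in two elementary coding bounds. This proves (1.1) on its whole range and up to $\epsilon=1/2$, and it proves (1.2) for $\epsilon$ bounded away from $1$. The coefficient of the logarithm drops to $|\mathcal X|$ for a DIMC and to $1/2$ for a BIMSC.

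One assertion of [1] is not recovered, because it is false: $d_2$ cannot be independent of $\epsilon$ as $\epsilon\to1$. We give a counterexample, and we prove (1.2) on the rest of its range with $d_2=O(1+Q^{-1}(\epsilon)^2)$.

The ingredients have a history.

- The coding bounds are Shannon's threshold bound [4], in the jar decoding form of [3], and the information spectrum converse [5], [6], with Hayashi's use of one output distribution per type [7].
- Tilting followed by a normal approximation goes back to Cramér and to Bahadur and Ranga Rao [8]; see also [2], [9].
- Two works are closest to our Lemma 2. Anade, Gorce, Mary and Perlaza [10] write the saddlepoint approximation as a Gaussian expectation and bound its error by the Berry–Esseen theorem. Nakiboğlu [11] uses a window of constant width and tilted mass of order $n^{-1/2}$ to simplify the sphere packing bound. Lemma 2 combines these two ideas.
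- The normal approximation at fixed $\epsilon$ is due to Strassen [12]; see also [7], [13]. Yavas, Kostina and Effros [14] refine it for finite alphabets and subexponential $\epsilon$. Their skewness term is the effect behind our counterexample.

Section II proves the two lemmas and treats the BIMSC. Section III treats the DIMC. Section IV, on which the main proof does not depend, deals with $\epsilon\to1$, and Section V concludes.

## II. Non-Asymptotic Bounds and Taylor-Type Expansion: BIMSC

Throughout, the channel is memoryless, with finite input alphabet $\mathcal X$ and output densities $p(y|x)$ with respect to a $\sigma$-finite measure. We write $P_{x^n}$ for the law of the output $Y^n$ given the input $x^n$, and $\varphi$ for the standard Gaussian density. The rate $R_n(\epsilon)$ is the largest value of $\frac1n\ln M$ over codes with $M$ equiprobable messages and error probability at most $\epsilon$.

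The success probabilities of messages that share a codeword add up to at most $1$. Hence $M(1-\epsilon)\le|\mathcal X|^n$, and

$$
0\le nR_n(\epsilon)\le n\ln|\mathcal X|-\ln(1-\epsilon).\tag{2.1}
$$

### A. Definitions

Let $S=Z_1+\dots+Z_n$ be a sum of independent random variables, and let $\lambda\ge0$ satisfy $\mathbf Ee^{-\lambda S}<\infty$. The *tilted law* has density $e^{-\lambda S}/\mathbf Ee^{-\lambda S}$ with respect to the original law, and the $Z_i$ remain independent under it. Denote its expectation by $\tilde{\mathbf E}$, and put

$$
\sigma^2(\lambda)=\frac1n\sum_i\tilde{\mathbf E}|Z_i-\tilde{\mathbf E}Z_i|^2,\qquad
\tau(\lambda)=\frac1n\sum_i\tilde{\mathbf E}|Z_i-\tilde{\mathbf E}Z_i|^3 .
$$

Now let $X$ be uniform on $\{0,1\}$, with channel output $Y$, and let $Z=\ln\frac{p(Y|X)}{p(Y)}$. The channel is a BIMSC if $Z$ has the same law given $X=0$ as given $X=1$. Its capacity is $C=\mathbf EZ$. As in [1], assume that

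$$
\mathbf{Var}\,Z>0\qquad\text{and}\qquad\lambda^*=\sup\{\lambda\ge0:\mathbf Ee^{-\lambda Z}<\infty\}>0 .
$$

Take the $Z_i$ to be copies of $Z$, and define

$$
\delta(\lambda)=C-\tilde{\mathbf E}Z_1,\qquad
r(\delta)=\sup_{\lambda\ge0}\big[\lambda(\delta-C)-\ln\mathbf Ee^{-\lambda Z}\big],
$$

$$
g_n(\lambda)=e^{-nr(\delta(\lambda))}\,e^{n\lambda^2\sigma^2(\lambda)/2}\,Q\big(\sqrt n\lambda\sigma(\lambda)\big).\tag{2.2}
$$

In the notation of [1], $r=r_{X|Y}$, $\sigma(\lambda)=\sigma_H(X|Y,\lambda)$ and $g_n(\lambda)=g_{X|Y,n}(\delta(\lambda))$. The bracket defining $r(\delta(\lambda))$ is concave and is stationary at $\lambda$, so

$$
e^{-nr(\delta(\lambda))}=e^{\lambda\tilde{\mathbf E}S}\,\mathbf Ee^{-\lambda S}.\tag{2.3}
$$

Fix any $\lambda_0\in(0,\lambda^*)$. Since $Z\le\ln2$, dominated convergence shows that $\delta$, $\sigma$, $\tau$ and $g_n$ are continuous on $[0,\lambda_0]$. Also $\sigma>0$ there, because tilting preserves null sets.

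As $g_n(0)=1/2$, the equation $g_n(\lambda)=\epsilon$ has a root in $[0,\lambda_0]$ whenever $g_n(\lambda_0)\le\epsilon\le1/2$. Put $\delta_n(\epsilon)=\delta(\lambda)$ for any such root. We never need the root to be unique. The setting of [1] is the special case $\delta(\lambda_0)=\delta^+/2$, where $[0,\delta^+]$ is an interval on which uniqueness holds.

### B. Coding Bounds and the Window Lemma

For a probability density $q$ on the output sequences, let

$$
F_q(x^n,\gamma)=P_{x^n}\{p(Y^n|x^n)\le e^\gamma q(Y^n)\}.
$$

The first lemma turns a margin between $F_q$ and $\epsilon$ into a bound on the rate. It is standard [3]–[7], and we include its proof.

**Lemma 1.** *Let $0<\epsilon<1$, $m>0$ and $L\ge1$.*

*(a) Let $\pi$ be a distribution on $\mathcal X^n$ whose output density is at most $Lq$. If $F_q(x^n,\gamma)\le\epsilon-m$ on the support of $\pi$, then $nR_n(\epsilon)\ge\gamma-\ln(L/m)$.*

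*(b) Let $\mathcal Q$ be a set of at most $L$ densities. If every $x^n$ has some $q\in\mathcal Q$ with $F_q(x^n,\gamma)\ge\epsilon+m$, then $nR_n(\epsilon)\le\gamma+\ln(L/m)$.*

*Proof.* (a) Draw $M=\lceil me^\gamma/L\rceil$ codewords independently from $\pi$. Decode $y^n$ to any message whose codeword lies in the jar $\{x^n:p(y^n|x^n)>e^\gamma q(y^n)\}$. By Markov's inequality, every jar has $\pi$-probability at most $Le^{-\gamma}$. An error requires the transmitted codeword to miss the jar or another codeword to hit it. The mean error probability is therefore at most $\epsilon-m+(M-1)Le^{-\gamma}\le\epsilon$.

(b) Let $D$ be the decision region of a message with codeword $x^n$. Splitting $D$ according to the event in the definition of $F_q$ gives

$$
P_{x^n}(D)\le1-\epsilon-m+e^\gamma\sum_{q\in\mathcal Q}q(D).
$$

The decision regions are disjoint, so averaging over the $M$ messages gives $1-\epsilon\le1-\epsilon-m+Le^\gamma/M$. ∎

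The second lemma supplies the margin. We use the Berry–Esseen theorem in the following form [15]. For independent $W_i$, the distribution function of $W=\sum_iW_i$ differs from that of a Gaussian variable with the same mean and variance by at most $\sum_i\mathbf E|W_i-\mathbf EW_i|^3/(\mathbf{Var}\,W)^{3/2}$.

**Lemma 2 (window lemma).** *Given positive $\lambda_0,z_0,\sigma_{\min},\sigma_{\max},\tau_{\max}$, there are constants $K>0$, $a\in(0,1]$ and $n_0$ with the following property. Let $S$ be a sum of $n\ge n_0$ independent variables. Let $\lambda\in[0,\lambda_0]$ satisfy $\sigma_{\min}\le\sigma(\lambda)\le\sigma_{\max}$ and $\tau(\lambda)\le\tau_{\max}$. Suppose that either*

*(i) $\gamma=\tilde{\mathbf E}S$, $\;w=e^{\lambda\gamma}\mathbf Ee^{-\lambda S}$ and $\epsilon=w\,e^{n\lambda^2\sigma^2(\lambda)/2}Q(\sqrt n\lambda\sigma(\lambda))$; or*

*(ii) $\lambda=0$, $\;\gamma=\mathbf ES-z\sigma(0)\sqrt n$, $\;w=1$ and $\epsilon=Q(z)$, where $|z|\le z_0$.*

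*Then, with $m=aw/\sqrt n$,*

$$
\Pr\{S\le\gamma-K\}\le\epsilon-m,\qquad\Pr\{S\le\gamma+K\}\ge\epsilon+m,\tag{2.4}
$$

$$
m\le\epsilon\le w.\tag{2.5}
$$

*Proof.* Set

$$
B=\frac{2\tau_{\max}}{\sigma_{\min}^3},\qquad K=\frac{(B+1)\sigma_{\max}}{\varphi(z_0+1)},\qquad a=e^{-\lambda_0K},\qquad n_0=\frac{K^2}{\sigma_{\min}^2}.
$$

Let $T=\gamma-S$, and let $G$ be Gaussian with the tilted mean and variance of $T$. In both cases,

$$
\Pr\{T\ge u\}=w\,\tilde{\mathbf E}\big[e^{-\lambda T}\mathbf 1\{T\ge u\}\big],\qquad
\epsilon=w\,\mathbf E\big[e^{-\lambda G}\mathbf 1\{G\ge0\}\big].\tag{2.6}
$$

The first identity holds because the tilted density is $e^{\lambda T}/w$. The second follows by completing the square in case (i), and is immediate in case (ii).

By the Berry–Esseen theorem, the tilted law of $T$ and the law of $G$ differ by at most $B/\sqrt n$ on every interval. Suppose that $h\ge0$ is bounded and that its level sets $\{h>v\}$ are intervals. Integrating over $v$ gives

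$$
|\tilde{\mathbf E}h(T)-\mathbf Eh(G)|\le\frac{B\sup h}{\sqrt n}.\tag{2.7}
$$

Since $K\le\sigma(\lambda)\sqrt n$, the density of $G$ on $[-K,K]$ is at least $\varphi(z_0+1)/(\sigma_{\max}\sqrt n)$. Thus $G$ falls in each of $[-K,0)$ and $[0,K)$ with probability at least $(B+1)/\sqrt n$.

Now apply (2.6) and (2.7) to $h(u)=e^{-\lambda u}\mathbf 1\{u\ge K\}$, whose supremum is $e^{-\lambda K}$:

$$
\frac{\Pr\{T\ge K\}}{w}=\tilde{\mathbf E}h(T)\le\frac\epsilon w-e^{-\lambda K}\frac{B+1}{\sqrt n}+e^{-\lambda K}\frac{B}{\sqrt n}\le\frac\epsilon w-\frac a{\sqrt n}.
$$

Apply them also to $h(u)=\min\{1,e^{-\lambda u}\}\mathbf 1\{u\ge-K\}$, whose supremum is $1$:

$$
\frac{\Pr\{T\ge-K\}}{w}\ge\tilde{\mathbf E}h(T)\ge\frac\epsilon w+\frac{B+1}{\sqrt n}-\frac B{\sqrt n}\ge\frac\epsilon w+\frac a{\sqrt n}.
$$

These are the two inequalities in (2.4). The first of them implies $m\le\epsilon$, and (2.6) implies $\epsilon\le w$. ∎

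### C. Taylor-Type Expansion

**Theorem 1.** *Fix a BIMSC, $\lambda_0\in(0,\lambda^*)$ and $z_0>0$. There is a constant $d$, independent of $n$ and $\epsilon$, such that the following hold for all $n\ge1$.*

*1) If $g_n(\lambda_0)\le\epsilon\le1/2$, then*

$$
\big|R_n(\epsilon)-[C-\delta_n(\epsilon)]\big|\le r(\delta_n(\epsilon))+\frac{\frac12\ln n+d}{n}.\tag{2.8}
$$

*2) If $|Q^{-1}(\epsilon)|\le z_0$, then*

$$
\Big|R_n(\epsilon)-\Big[C-\frac{\sigma(0)}{\sqrt n}Q^{-1}(\epsilon)\Big]\Big|\le\frac{\frac12\ln n+d}{n}.\tag{2.9}
$$

*Proof.* Let $\pi$ be uniform on $\{0,1\}^n$, with output density $q$. Under every $P_{x^n}$, the variable $S=\ln[p(Y^n|x^n)/q(Y^n)]$ is a sum of $n$ independent copies of $Z$. The moment bounds in Lemma 2 hold by continuity on $[0,\lambda_0]$.

For part 1), use case (i) at the root $\lambda$ that defines $\delta_n(\epsilon)$. Then $\gamma=n[C-\delta_n(\epsilon)]$, and $w=e^{-nr(\delta_n(\epsilon))}$ by (2.3). For part 2), use case (ii). By (2.4), Lemma 1 applies with $L=1$ at the thresholds $\gamma-K$ and $\gamma+K$. Hence, for $n\ge n_0$,

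$$
|nR_n(\epsilon)-\gamma|\le K-\ln m=-\ln w+\tfrac12\ln n+K-\ln a .
$$

For $n<n_0$, the left side is bounded uniformly in $\epsilon$ by (2.1), so it suffices to enlarge $d$. ∎

## III. Taylor-Type Expansion: DIMC

The same two lemmas handle a general DIMC. The only additional work is to compare different types.

### A. Definitions

Let $\mathcal P$ be the set of distributions on $\mathcal X$, and $\mathcal P_n$ the set of types with denominator $n$. For $t\in\mathcal P$, let $q_t$ be the output density and $I(t)$ the mutual information, which is continuous in $t$. Assume that $C=\max_tI(t)>0$. With sums over the support of $t$, put

$$
\imath_t(x,y)=\ln\frac{p(y|x)}{q_t(y)},\qquad
\Lambda_t(\lambda)=\sum_xt(x)\ln\mathbf E\big[e^{-\lambda\imath_t(x,Y)}\,\big|\,X=x\big],
$$

$$
r(t,\delta)=\sup_{\lambda\ge0}\big[\lambda(\delta-I(t))-\Lambda_t(\lambda)\big].
$$

The function $r(t,\cdot)$ is convex, and $r(t,0)=0$ by Jensen's inequality.

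For each $x$, tilt the law of $\imath_t(x,Y)$ given $X=x$ with parameter $\lambda$. Denote the $t$-averages of its mean, variance and third absolute central moment by $I(t)-\delta(t,\lambda)$, $\sigma^2(t,\lambda)$ and $\tau(t,\lambda)$. Our $r,\delta,\sigma,\tau$ are the $r_-,\delta_-,\sigma_{D,-},M_{D,-}$ of [1]. Define $g_{t,n}(\lambda)$ from them as in (2.2).

If $x^n$ has type $t$, then under $P_{x^n}$ the sum

$$
S_t=\sum_{i=1}^n\imath_t(x_i,Y_i)
$$

has a law that depends only on $t$ and $n$. Its tilted mean is $n[I(t)-\delta(t,\lambda)]$, its tilted moments are $\sigma^2(t,\lambda)$ and $\tau(t,\lambda)$, and it satisfies (2.3).

We use the following parts of Conditions (C1)–(C5) of [1].

- **(A1)** $\Lambda_t(\lambda)$ is finite for all $t$ and all $\lambda\ge0$.
- **(A2)** $\sigma(t,0)>0$ whenever $I(t)>0$.
- **(A3)** For some $\lambda^*>0$, the functions $\delta$, $\sigma$, $\tau$ and $r(t,\delta(t,\lambda))$ are finite and continuous on $\mathcal P\times[0,\lambda^*]$.
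- **(A4)** For some $s^*>0$, the function $r^{-1}(t,s)=\max\{\delta:r(t,\delta)\le s\}$ is continuous on $\mathcal P\times[0,s^*]$.

Fix $c\in(0,C)$ and any $\lambda_0\in(0,\lambda^*]$. (The choice in [1] is $\lambda_0=\lambda^+/2$, where $[0,\lambda^+]\subseteq[0,\lambda^*]$ is an interval on which $g_{t,n}$ is monotone.) Let

$$
\mathcal P(c)=\{t\in\mathcal P:I(t)\ge c\},\qquad\mathcal P_n(c)=\mathcal P_n\cap\mathcal P(c),\qquad\epsilon_n^+=\max_{t\in\mathcal P(c)}g_{t,n}(\lambda_0).
$$

For $\epsilon_n^+\le\epsilon\le1/2$ and $t\in\mathcal P(c)$, put $\delta_{t,n}(\epsilon)=\delta(t,\lambda)$ for any root $\lambda\in[0,\lambda_0]$ of $g_{t,n}(\lambda)=\epsilon$.

Finally, as in [1], let $s(c)$ be the largest $s\in(0,s^*]$ such that

$$
r^{-1}(t,s)\le\tfrac12(C-c)\quad\text{for all }t\in\mathcal P.\tag{3.1}
$$

It exists by (A4), since $r^{-1}(t,0)=0$. Put $\epsilon_n(c)=e^{-n\ell_n}$, where $\ell_n$ solves $\ell_n=s(c)+\frac1n\ln(1+2\sqrt{2\ell_n})$. Since $\ln(1+2\sqrt{2\ell})\le2+\ell$, we have

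$$
\ell_n\le\tfrac32s(c)\quad\text{for all large }n.\tag{3.2}
$$

### B. Taylor-Type Expansion

**Theorem 2.** *Fix a DIMC satisfying (A1)–(A4), together with $c$, $\lambda_0$ and $z_0>0$. There is a constant $d$, independent of $n$ and $\epsilon$, such that the following hold whenever $\mathcal P_n(c)$ is nonempty.*

*1) If $\max\{\epsilon_n^+,\epsilon_n(c)\}\le\epsilon\le1/2$ and $t^*$ maximizes $I(t)-\delta_{t,n}(\epsilon)$ over $\mathcal P_n(c)$, then*

$$
\big|R_n(\epsilon)-[I(t^*)-\delta_{t^*,n}(\epsilon)]\big|\le r(t^*,\delta_{t^*,n}(\epsilon))+\frac{|\mathcal X|\ln(n+1)+d}{n}.\tag{3.3}
$$

*2) If $|Q^{-1}(\epsilon)|\le z_0$, then*

$$
\Big|R_n(\epsilon)-\max_{t\in\mathcal P_n(c)}\Big[I(t)-\frac{\sigma(t,0)}{\sqrt n}Q^{-1}(\epsilon)\Big]\Big|\le\frac{|\mathcal X|\ln(n+1)+d}{n}.\tag{3.4}
$$

*Proof.* In both parts $1-\epsilon\ge Q(z_0)$. By (2.1) we may therefore assume that $n$ exceeds any given constant that does not depend on $\epsilon$.

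By (A3), $\sigma$ and $\tau$ are bounded above on $\mathcal P\times[0,\lambda_0]$. Since tilting preserves null sets, (A2) makes $\sigma$ positive on the compact set $\mathcal P(c)\times[0,\lambda_0]$, and so bounded away from zero there. Lemma 2 thus applies to every $S_t$ with $t\in\mathcal P_n(c)$, with the same $K$, $a$ and $n_0$. Denote its quantities by $\gamma_t,w_t,m_t$.

- For part 1), use case (i): $\gamma_t=n[I(t)-\delta_{t,n}(\epsilon)]$ and $w_t=e^{-nr(t,\delta_{t,n}(\epsilon))}$.
- For part 2), use case (ii): $\gamma_t=nI(t)-\sqrt n\,\sigma(t,0)Q^{-1}(\epsilon)$ and $w_t=1$.

Let $t^*$ maximize $\gamma_t$, and write $\gamma^*,w^*,m^*$ for the values at $t^*$. Put $L=|\mathcal P_n|\le(n+1)^{|\mathcal X|-1}$.

*Achievability.* Under the product distribution $\prod_it^*(x_i)$, no type class is more probable than that of $t^*$ [16, proof of Theorem 11.1.3]. The uniform distribution $\pi$ on this class is therefore at most $L\prod_it^*(x_i)$, and its output density is at most $L\prod_iq_{t^*}(y_i)$. By (2.4) and Lemma 1(a),

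$$
nR_n(\epsilon)\ge\gamma^*-K-\ln\frac{L\sqrt n}{aw^*}.\tag{3.5}
$$

*Converse.* Put $m=a\epsilon/\sqrt n$. We claim that

$$
\Pr\{S_t\le\gamma^*+K\}\ge\epsilon+m\quad\text{for every }t\in\mathcal P_n.\tag{3.6}
$$

For $t\in\mathcal P_n(c)$ this follows from (2.4), because $\gamma_t\le\gamma^*$ and, by (2.5), $m_t\ge m$.

For the other types, put $\kappa=(C-c)/8$. We first check that $\gamma^*\ge n(c+\kappa)$. For large $n$ some type $t$ has $I(t)\ge C-\kappa$, so it is enough to show $I(t)-\gamma_t/n\le6\kappa$ for this $t$. In part 2) this holds for large $n$ because the left side is $O(n^{-1/2})$. In part 1), the bounds $w_t\ge\epsilon\ge\epsilon_n(c)$ and (3.2) give $r(t,\delta_{t,n}(\epsilon))\le\frac32s(c)$. By convexity, $r(t,\frac23\delta_{t,n}(\epsilon))\le s(c)$, and (3.1) then gives $\delta_{t,n}(\epsilon)\le6\kappa$.

Now let $t$ be any type with $I(t)<c$. By Chebyshev's inequality, for large $n$,

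$$
\Pr\{S_t>\gamma^*+K\}\le\frac{\sigma_{\max}^2}{n\kappa^2}\le Q(z_0)-\frac1{\sqrt n}\le1-\epsilon-m .
$$

This proves (3.6).

Apply Lemma 1(b) to the $L$ densities $\prod_iq_t(y_i)$, $t\in\mathcal P_n$. By (2.5), $m\ge am^*/\sqrt n=a^2w^*/n$, and so

$$
nR_n(\epsilon)\le\gamma^*+K+\ln\frac{Ln}{a^2w^*}.\tag{3.7}
$$

Together, (3.5) and (3.7) give $|nR_n(\epsilon)-\gamma^*|\le-\ln w^*+|\mathcal X|\ln(n+1)+K-2\ln a$, which proves both parts. ∎

**Remark 1.** The lower bounds in Theorems 1 and 2 are attained by jar decoding, so its second order optimality follows as well.

**Remark 2.** Since $\partial\delta/\partial\lambda=\sigma^2$ and $\Lambda_t(\lambda)\ge-\lambda I(t)$, we have $r(t,\delta)\le\lambda\delta\le\delta^2/\sigma_{\min}^2$ at $\delta=\delta(t,\lambda)$. The remainder in (3.3) is therefore $O(\delta_{t^*,n}^2(\epsilon))$ once $\delta_{t^*,n}(\epsilon)=\Omega(\sqrt{\ln n/n})$.

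### C. Comparison with the Original Proof

Parts 1) of Theorems 1 and 2 contain the expansions in Theorems 2 and 4 of [1], with no added hypothesis. The requirement $n\ge N(c)$ made there implies that $\mathcal P_n(c)$ is nonempty. Parts 2) contain the normal approximations for $1/3<\epsilon\le\epsilon_0$, where $\epsilon_0<1$ is arbitrary and $d$ depends on $\epsilon_0$.

Several steps of [1] are no longer needed.

1. Any root of $g=\epsilon$ will do, so $g$ is never differentiated or shown to be monotone.
2. The tilt stays fixed, so the two perturbation arguments and their Mills ratio estimates disappear. So does the lower bound on $\sqrt n\lambda$, which caused the restriction $\epsilon\le1/3$.
3. The converse treats the whole code at once, without expurgation or the selection of a dominant type.
4. The exponents of different types are compared through (2.5), which is a by-product of the window lemma.

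No result of [1]–[3] is assumed. The only cited tools are the Berry–Esseen theorem and the elementary fact about type classes used for (3.5).

## IV. Error Probability Close to One

It remains to see how the constant in the normal approximation behaves as $\epsilon\to1$. We show that it can be unbounded, and then bound its growth.

### A. BSC: A Counterexample

**Proposition 1.** *For the binary symmetric channel (BSC) with crossover probability $p=e^{-32}$, and for $\epsilon_n=1-Q(\sqrt{\ln n})$,*

$$
nR_n(\epsilon_n)\le nC-\sqrt n\,\sigma(0)Q^{-1}(\epsilon_n)-(4-o(1))\ln n .\tag{4.1}
$$

*Proof.* Let $S$ be as in the proof of Theorem 1. Write $\sigma=\sigma(0)$ and $\rho=\mathbf E(Z-C)^3$. Cramér's theorem for bounded, independent and identically distributed summands [17, Ch. VIII, Theorem 1] gives, for $1<v\le\sqrt{\ln n}$,

$$
\Pr\{S\ge nC+v\sigma\sqrt n\}=Q(v)\Big[1+\frac{\rho v^3}{6\sigma^3\sqrt n}+O\Big(\frac v{\sqrt n}\Big)\Big].
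$$

For this channel, $\rho/(6\sigma^2)=-\frac16(1-2p)\ln\frac{1-p}p<-5.3$.

Put $z=\sqrt{\ln n}$ and $\gamma=nC+z\sigma\sqrt n-5z^2$, which corresponds to $v=z-5z^2/(\sigma\sqrt n)$. Since $-(\ln Q)'(u)\sim u$ as $u\to\infty$, we have $Q(v)/Q(z)=1+(5+o(1))z^3/(\sigma\sqrt n)$. For large $n$, therefore,

$$
\Pr\{S>\gamma\}\le Q(z)\Big[1-\frac{0.2z^3}{\sigma\sqrt n}\Big]\le1-\epsilon_n-\frac{Q(z)}{\sqrt n}.
$$

Lemma 1(b), with $L=1$ and $m=Q(z)/\sqrt n=n^{-1+o(1)}$, gives (4.1). ∎

Because $1-\epsilon_n=n^{-1/2+o(1)}$, we have $1/3<\epsilon_n<\epsilon_n^u$ for large $n$. For even $n$, the maximum in (1.2) is at least its value at the uniform type. Theorems 2 and 4 of [1] allow a deficit of only $\ln n+d_2$ and $3\ln(n+1)+d_2$, respectively. So (4.1) rules out a constant $d_2$ in either theorem.

The BSC does satisfy (C1)–(C5) of [1]. Its $\imath_t$ is bounded and smooth in $t$, and $\sigma(t,0)$ vanishes only when $t$ is a point mass, which gives (C1)–(C4). Condition (C5) is our (A4). It holds because

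$$
r^{-1}(t,s)=I(t)+\inf_{\lambda>0}\frac{s+\Lambda_t(\lambda)}{\lambda}
$$

is Lipschitz in $t$ uniformly in $s$, and is concave and upper semicontinuous in $s\ge0$.

### B. The Corrected Approximation

**Theorem 3.** *In the settings of Theorems 1 and 2, there is a constant $d'$, independent of $n$ and $\epsilon$, such that (2.9) and (3.4) hold for all $1/2\le\epsilon<1$ with $d=d'(1+Q^{-1}(\epsilon)^2)$.*

*Proof.* We apply Lemma 2 to $-S_t$. We give the argument for a DIMC. For a BIMSC one uses only the uniform $t$ and takes $L=1$.

Write $1-\epsilon=Q(z)$ with $z\ge0$, so that $1-\epsilon\ge\varphi(z+1)\ge e^{-z^2-2}$. Let $b>0$ be a small constant, fixed below. If $n$ is bounded or $z>b\sqrt n$, then $n=O(1+z^2)$ and the claim follows from (2.1). So let $n$ be large and $z\le b\sqrt n$.

*Moments.* Let $\psi(\lambda)=\frac1n\ln\mathbf Ee^{\lambda S_t}$ for $0\le\lambda\le1/2$, and let $\bar t$ be the uniform distribution. Then

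$$
\imath_{\bar t}(x,y)-\ln|\mathcal X|\le\imath_t(x,y)\le-\ln t(x).
$$

By Jensen's inequality, $\mathbf E[e^{\lambda\imath_t}|X=x]\ge1$. The tilted density for the letter $x$ is thus at most $t(x)^{-1/2}$, and the $t$-average of the tilted third absolute moments is at most

$$
\sum_xt(x)^{1/2}\,\mathbf E\big[(|\imath_{\bar t}(x,Y)|+\ln|\mathcal X|-\ln t(x))^3\,\big|\,X=x\big].
$$

This is bounded over $\mathcal P$, because $\tau(\bar t,0)<\infty$. Hence $\psi''$ and $|\psi'''|$ are bounded uniformly in $t$ and $\lambda$. For $t\in\mathcal P_n(c)$ and $\sigma=\sigma(t,0)$, Taylor's formula gives

$$
\psi''=\sigma^2+O(\lambda),\qquad\psi'=I(t)+\lambda\sigma^2+O(\lambda^2),\qquad\lambda\psi'-\psi=\tfrac12\lambda^2\sigma^2+O(\lambda^3).\tag{4.2}
$$

In particular, case (i) of Lemma 2 applies to $-S_t$, with uniform constants, on a small fixed interval $[0,\lambda_1]$.

*Choice of the tilt.* Put $v=\lambda\sqrt{n\psi''(\lambda)}$. The probability level in case (i) is $e^{-n(\lambda\psi'-\psi)}e^{v^2/2}Q(v)\le1/2$. Write it as $Q(\zeta(\lambda))$ with $\zeta(\lambda)\ge0$. Since $-(\ln Q)'(u)\ge u$, (4.2) gives

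$$
|\zeta^2-v^2|\le2|\ln Q(\zeta)-\ln Q(v)|=O(n\lambda^3).
$$

Thus $\zeta(\lambda)=\lambda\sigma\sqrt n\,(1+O(\lambda))$. If $\lambda_1$ and then $b$ are small enough, continuity provides a $\lambda=O(z/\sqrt n)$ in $[0,\lambda_1]$ with $\zeta(\lambda)=z$. For this $\lambda$, put

$$
\gamma_t=n\psi'(\lambda)=nI(t)+z\sigma\sqrt n+O(z^2).\tag{4.3}
$$

Let $m=a(1-\epsilon)/\sqrt n$. Taking complements in (2.4) and using (2.5), we get

$$
\Pr\{S_t\le\gamma_t-K-1\}\le\epsilon-m,\qquad\Pr\{S_t\le\gamma_t+K\}\ge\epsilon+m .
$$

*The remaining types.* Since $\psi'\ge I(t)$, the maximum $\gamma^*$ of $\gamma_t$ over $\mathcal P_n(c)$ is at least $n(c+\kappa)$ for large $n$, with $\kappa$ as before. Let $I(t)<c$. As $\psi''$ is bounded, the Chernoff bound gives $\Pr\{S_t>\gamma^*\}\le e^{-b'n}$ for a constant $b'>0$. If $b^2\le b'/2$ and $n$ is large, this is at most $(1-\epsilon)/2\le1-\epsilon-m$. So (3.6) holds for every type.

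Lemma 1 now applies with the same $\pi$ and the same densities as in the proof of Theorem 2. It gives

$$
|nR_n(\epsilon)-\gamma^*|\le K+1+\ln(L/m)\le\ln L+\tfrac12\ln n+O(1+z^2).
$$

Combining this with (4.3) completes the proof. ∎

**Remark 3.** In Proposition 1, $Q^{-1}(\epsilon_n)^2=\ln n$. The quadratic growth in Theorem 3 therefore cannot be replaced by $o(Q^{-1}(\epsilon)^2)$ in general.

## V. Conclusion

The Taylor-type expansion of Yang and Meng reduces to one fact about sums of independent variables: $n[I(t)-\delta_{t,n}(\epsilon)]$ is within a constant of the $\epsilon$-quantile of the information density, with a probability margin of order $e^{-nr}/\sqrt n$ on each side. A single tilt proves this fact, and the elementary threshold bounds convert it into the expansion for both the BIMSC and the DIMC. Applied to the upper tail, the same lemma gives the corrected normal approximation for error probabilities close to one.
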